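\documentclass[a4paper]{amsart}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\dpic}{\opname{DPic}}
\newcommand{\liedpic}{\opname{LieDPic}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathsf{L}}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Cup products and the Lie algebra of the derived Picard group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Keller's theorem that the Lie algebra of the
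derived Picard group of a differential graded algebra is its Hochschild
cohomology. The group law is read off from Gerstenhaber's homotopy formula
for the cup product.
\end{abstract}

\maketitle

\section{Introduction}

The invertible objects in the derived category of bimodules over an
algebra $A$ form its derived Picard group \cite{RouquierZimmermann}
\cite{Yekutieli}. By letting the coefficients vary, Keller \cite{Keller04}
made this group into a functor, and he identified its Lie algebra with the
Hochschild cohomology of $A$ under the Gerstenhaber bracket
\cite{Gerstenhaber}. As a consequence, the bracket is a derived invariant.
This consequence has also been obtained by Keller \cite{Keller03} at the
level of $B_\infty$-algebras and by Volkov \cite{Volkov} for ordinary
algebras, but these arguments bypass the Picard group and do not determine
its Lie algebra. The proof of the theorem itself has two long steps. To
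define the bracket, one develops the deformation theory of modules over a
differential graded base. To compute it, one uses a relative version of
Lef\`evre-Hasegawa's equivalence between modules and comodules
\cite{Lefevre}. We will show that both steps can be avoided. The idea is to
describe a deformation $U$ of the bimodule $A$ by a Hochschild cochain $u$
with values in $U$ which satisfies an equation $du=u\cup\alpha$. If $V$ is
described by $dv=v\cup\beta$, we find the equation of the tensor product by
differentiating $u\cup v$ and moving $\alpha$ past $v$ with Gerstenhaber's
homotopy formula. The result is
\[
\alpha+\beta+\beta\bullet\alpha,
\]
where $\bullet$ is the Gerstenhaber product. This one formula gives the
inverses, the addition, and both the existence and the value of the
bracket. Apart from the definitions, we only rely on basic properties of
the bar construction.

Several ingredients come from earlier work. Up to signs, the bimodules
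$P_\alpha$ of \ref{Frames} are those which Keller attaches to coalgebra
automorphisms, and the cochain $w$ of \ref{Product} is modelled on his
comparison morphism \cite[5.7]{Keller04}. The nilpotence argument of
\ref{Frames} is standard and also occurs in \cite[5.2]{Keller04}. On the
bar resolution, the homotopy formula yields the homotopy liftings of
\cite{Volkov}. Explicit bimodules associated with pairs of cocycles are
used by Wang \cite{Wang}, who adapts Keller's method to Tate--Hochschild
cohomology, and Opper \cite{Opper} relates Maurer--Cartan elements of the
Hochschild complex to the derived Picard group in characteristic zero.

\section{Reminder on Hochschild cochains}

\subsection{The cup product and the differential}\label{Cup}
Throughout, $k$ is a field and $A$ is an associative unital differential
graded (=dg) $k$-algebra. We write $|x|$ for the degree of $x$ and follow
the Koszul sign rule. A \emph{bimodule} is a dg module over
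$A^e=A^{op}\ten A$.

The graded space $T=\bigoplus_{n\geq 0}A[1]^{\ten n}$ is spanned by words
$[a_1|\ldots|a_n]$. It is a coalgebra for the map $\Delta$ which cuts such
a word in two in all $n+1$ ways. For a bimodule $M$, let $C^p(M)$ be the
space of linear maps $T\ra M$ of degree $p$. We denote the \emph{cup
product} by juxtaposition:
\[
C(M)\ten C(N)\ra C(M\ten_A N),\qquad cc'=(c\ten c')\circ\Delta .
\]
Composition will always be written with $\circ$. The cup product is
associative, and its unit $1\in C^0(A)$ is given by the counit of $T$.

Let $\tau\in C^1(A)$ send $[a]$ to $a$ and kill the words of length
$\neq 1$. Each $f\in C^{i+1}(A)$ equals $\tau\circ\widehat f$ for a unique
coderivation $\widehat f$ of $T$ of degree $i$ (cf.\ \cite{Stasheff}),
namely
\[
\widehat f\,[a_1|\ldots|a_n]=\sum_{0\leq r\leq s\leq n}
(-1)^{i(|a_1|+\cdots+|a_r|-r)}\,
[a_1|\ldots|a_r|f[a_{r+1}|\ldots|a_s]|a_{s+1}|\ldots|a_n].
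\]
The bar differential $b$ is the coderivation with
$\tau\circ b=-d_A\circ\tau-\tau\tau$. The \emph{Hochschild differential}
of $C(M)$ is
\begin{equation}\label{Diff}
dc=d_M\circ c-(-1)^{|c|}c\circ b+\tau c-(-1)^{|c|}c\tau .
\end{equation}
It satisfies the Leibniz rule for the cup product, and the homology of
$C(A)$ is $HH^*(A,A)$. For an ordinary algebra, $d$ is $(-1)^p$ times the
classical differential on $p$-cochains.

\subsection{The bar resolution}\label{Bar}
Put $P=A\ten T\ten A$ and $\iota(t)=1\ten t\ten 1$. With the differential
determined by $d\iota=0$, the bimodule $P$ is the bar resolution of $A$.
We identify the complex $\Hom_{A^e}(P,M)$ with $C(M)$ via
$s\mapsto s\circ\iota$. The cochain $1$ then becomes the augmentation
$\pi:P\ra A$. We will use the standard facts that $\pi$ is a
quasi-isomorphism, that $C(M)$ computes $\RHom_{A^e}(A,M)$ and that
$M\ten_AP\ten_AN$ computes $M\lten_AN$ (cf.\ \cite{Keller94}). In
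particular, these constructions preserve quasi-isomorphisms, and if $M$ is
isomorphic to $A$ in the derived category $\cd(A^e)$, there is a
quasi-isomorphism $P\ra M$.

For $f\in C(A)$, let $\widetilde f$ be the graded endomorphism of $P$
corresponding to $\iota f\in C(P)$. Then $c\circ\widetilde f=cf$ for all
$c\in C(M)$. The map $f\mapsto\widetilde f$ is a morphism of complexes
$C(A)\ra C(P)$. It is a quasi-isomorphism because
$\pi\circ\widetilde f=f$. Hence each quasi-isomorphism $q:P\ra M$ yields a
quasi-isomorphism
\begin{equation}\label{Free}
C(A)\ra C(M),\qquad f\mapsto qf=q\circ\widetilde f .
\end{equation}

\subsection{The Gerstenhaber product}\label{Gerst}
For $c\in C(M)$ and $f\in C(A)$, put $c\bullet f=c\circ\widehat f$. The
\emph{Gerstenhaber bracket} of $f\in C^{i+1}(A)$ and $g\in C^{j+1}(A)$ is
\[
[f,g]=f\bullet g-(-1)^{ij}g\bullet f .
\]
It takes pairs of cocycles to cocycles and makes $HH^{*+1}(A,A)$ into a
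graded Lie superalgebra \cite{Gerstenhaber} \cite{Stasheff}. We write
$HH^{*+1}(A,A)^{op}$ for the same space with the opposite bracket
$(-1)^{ij}[g,f]=-[f,g]$.

We also need these operations with coefficients. From now on,
$R=k\oplus\m$ denotes a finite-dimensional graded commutative algebra with
zero differential and nilpotent augmentation ideal $\m$. We put
$A_R=R\ten A$ and $P_R=R\ten P$. If $M$ is a dg $R\ten A^e$-module, we
extend the cochains $T\ra M$ to $R$-linear maps on $R\ten T$ and take cup
products over $A_R$. The constructions above then apply over $R$. For
$\eta\in R$, the cochain $c\eta$ is the composition $c\circ\eta$ of $c$
with multiplication by $\eta$. Thus we have
$\widehat{f\eta}=\widehat f\circ\eta$ and
\begin{equation}\label{Signs}
(c\eta')\bullet(f\eta)=(-1)^{i|\eta'|}\,(c\bullet f)\,\eta'\eta
\qquad\mbox{for } f\in C^{i+1}(A).
\end{equation}
Part b) of the next lemma is Gerstenhaber's homotopy formula
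\cite{Gerstenhaber}, in the case we need.

\begin{lemma}
Let $\alpha\in C^1(A_R)$ be a cocycle.
\begin{itemize}
\item[a)] We have
$(cc')\bullet\alpha=(c\bullet\alpha)c'+c(c'\bullet\alpha)$ for all
cochains $c$, $c'$.
\item[b)] We have
$d(v\bullet\alpha)=(dv)\bullet\alpha+v\alpha-\alpha v$ for each cochain $v$
of degree $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) holds because $\widehat\alpha$ is a coderivation of degree $0$.
Using it and $\tau\bullet\alpha=\alpha$, we get
\[
\tau\circ(b\circ\widehat\alpha-\widehat\alpha\circ b)
=-d_A\circ\alpha-\alpha\tau-\tau\alpha-\alpha\circ b=-d\alpha=0 .
\]
So the coderivation $b\circ\widehat\alpha-\widehat\alpha\circ b$ vanishes.
Now compose $dv=d_M\circ v-v\circ b+\tau v-v\tau$ with $\widehat\alpha$. By
a), the result is $d(v\bullet\alpha)+\alpha v-v\alpha$.
\end{proof}

\subsection{Invertible bimodules}\label{Inv}
Let $B$ be a second dg algebra. A dg $A$-$B$-bimodule $X$ is
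\emph{invertible} if there is a dg $B$-$A$-bimodule $Y$ with
$X\lten_BY\cong A$ in $\cd(A^e)$ and $Y\lten_AX\cong B$ in $\cd(B^e)$. For
ordinary algebras, such an $X$ exists exactly when $A$ and $B$ are derived
equivalent \cite{Rickard}. We replace $X$ by $P\ten_AX$ and $Y$ by
$Y\ten_AP$. Then the dg functor
\[
F:M\mapsto Y\ten_AM\ten_AX
\]
induces an equivalence $\cd(A^e)\ra\cd(B^e)$ taking $A$ to $B$, and hence
an isomorphism
\[
\varphi_X:HH^*(A,A)\iso HH^*(B,B).
\]
Explicitly, let $Q$ be the bar resolution of $B$ and $q:Q\ra FP$ a
quasi-isomorphism. Then $\varphi_X$ sends the class of $f$ to the class of
a cocycle $g$ such that $F(\widetilde f)\circ q$ is homotopic to
$q\circ\widetilde g=qg$.

\section{The derived Picard group and its Lie algebra}\label{Statement}

We recall the definitions of \cite[Sect.~4]{Keller04}. There, the
coefficients range over all commutative dg algebras, but the Lie algebra
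only involves algebras $R$ as in \ref{Gerst}.

A morphism of dg $R\ten A^e$-modules is a \emph{relative
quasi-isomorphism} if it is a homotopy equivalence of dg $R$-modules. By
inverting these morphisms, one obtains the \emph{relative derived
category} $\cd_R(R\ten A^e)$, cf.\ \cite[Sect.~7]{Keller98}. It is
monoidal with unit $A_R$ for the relative derived tensor product, which is
computed by the bar resolution:
\[
U\lten V=U\ten_{A_R}P_R\ten_{A_R}V .
\]
We call $U$ \emph{$R$-free} if it is free as a graded $R$-module. The
\emph{derived Picard group} $\dpic_A(R)$ consists of the isomorphism
classes of the $R$-free objects which have an $R$-free inverse for
$\lten$. Base change makes it a functor of $R$. The functor $F$ of
\ref{Inv} commutes with base change and preserves $R$-freeness and
relative quasi-isomorphisms. Since $X$ and $Y$ are inverse to each other,
it also preserves the tensor product and its unit up to isomorphism, and
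it induces an isomorphism of group-valued functors $\dpic_A\iso\dpic_B$.

We write $\ol U=U/\m U$, and we also use a bar for the reductions of maps
and cochains. A \emph{deformation} over $R$ is an $R$-free dg
$R\ten A^e$-module $U$ such that $\ol U$ is isomorphic to $A$ in
$\cd(A^e)$. Let $k[\eps]$ be the algebra of dual numbers, with $\eps^2=0$
and $|\eps|=-i$. Then $\liedpic^i_A$ is the set of isomorphism classes, in
the relative derived category, of the deformations over $k[\eps]$. If
$\eta\in\m$ has degree $-i$ and square zero, we write $x(\eta)$ for the
base change of $x\in\liedpic^i_A$ along $\eps\mapsto\eta$. Addition in
$\liedpic^i_A$ is given by the tensor product, and the multiple of $x$ by
a scalar $\lambda$ is $x(\lambda\eps)$. The bracket of $x\in\liedpic^i_A$
and $y\in\liedpic^j_A$ is the element of $\liedpic^{i+j}_A$ determined by
\begin{equation}\label{Bracket}
x(\eps_1)\,y(\eps_2)\,x(\eps_1)^{-1}\,y(\eps_2)^{-1}=[x,y](\eps_2\eps_1)
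\end{equation}
in $\dpic_A(k[\eps_1]\ten k[\eps_2])$, where $|\eps_1|=-i$ and
$|\eps_2|=-j$. The order of the factors in $\eps_2\eps_1$ comes from the
sign rule: for matrices $D$ and $E$ of degrees $i$ and $j$, the commutator
of $1+D\eps_1$ and $1+E\eps_2$ is $1+(DE-(-1)^{ij}ED)\eps_2\eps_1$.

We do not assume that these operations are well defined. The invertibility
of $x$ and the existence and uniqueness of $[x,y]$ will come out of the
proof.

\begin{theorem}[Keller \cite{Keller04}]
For each dg $k$-algebra $A$, the operations above make $\liedpic^*_A$ into
a graded Lie superalgebra, and there is a canonical isomorphism
\[
\theta_A:HH^{*+1}(A,A)^{op}\iso\liedpic^*_A .
\]
For each invertible dg $A$-$B$-bimodule $X$, we have
$F\circ\theta_A=\theta_B\circ\varphi_X$. Consequently, $\varphi_X$
respects the Gerstenhaber bracket.
\end{theorem}

\section{Proof of the theorem}

\subsection{Plan of the proof}\label{Plan}
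Suppose for a moment that $A$ and $R$ are concentrated in degree $0$. An
automorphism $\id+\alpha$ of $A_R$ which is the identity modulo $\m$ gives
a deformation, free as a right module on a generator $u$ such that
$au=u(a+\alpha(a))$. If we view $u$ as a $0$-cochain, this relation reads
$du=u\alpha$. The tensor product of the deformations given by $\id+\alpha$
and $\id+\beta$ is given by
\[
(\id+\beta)\circ(\id+\alpha)=\id+\alpha+\beta+\beta\circ\alpha .
\]
We will carry this over to arbitrary cochains. In \ref{Frames}, we show
that the equation $du=u\alpha$ determines the deformation, and in
\ref{Product}, we prove the product formula. In \ref{FirstOrder}, we check
that each deformation over the dual numbers has such an equation, and we
decide when it is trivial. The theorem follows in \ref{End}.

\subsection{Frames}\label{Frames}
Let $U$ be a deformation over $R$ and $\alpha\in C^1(\m\ten A)$. A
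\emph{frame of type $\alpha$} is a cochain $u\in C^0(U)$ such that
\[
du=u\alpha
\]
and $\ol u:P\ra\ol U$ is a quasi-isomorphism. If there is such a frame, we
say that $U$ is \emph{of type $\alpha$}. For example, $A_R$ is of type
$0$, with frame $1$.

We call $\alpha$ \emph{elementary} if $\alpha=f\eta$ for a homogeneous
cocycle $f\in C(A)$ and a homogeneous $\eta\in\m$ with $\eta^2=0$. In this
case, $\widetilde\alpha=\widetilde f\circ\eta$ is an endomorphism of $P_R$
of degree $1$ which has square zero and anticommutes with $d_P$. So we
have a deformation
\[
P_\alpha=(P_R,\;d_P+\widetilde\alpha).
\]
We denote its isomorphism class in $\cd_R(R\ten A^e)$ by $\cl\alpha$.

\begin{lemma}
Let $\alpha$ be elementary. Then $P_\alpha$ is of type $\alpha$, and each
deformation of type $\alpha$ belongs to the class $\cl\alpha$.
\end{lemma}

\begin{proof}
View $u\in C^0(U)$ as a map of graded $R\ten A^e$-modules $P_R\ra U$. The
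equation $du=u\alpha$ says that
$d_U\circ u-u\circ d_P=u\circ\widetilde\alpha$. So a frame of type
$\alpha$ is the same as a morphism of dg modules $u:P_\alpha\ra U$ whose
reduction is a quasi-isomorphism. In particular, the identity of
$P_\alpha$ is a frame.

It remains to show that the cone $K$ of a frame $u:P_\alpha\ra U$ is
contractible over $R$. The complex of vector spaces $\ol K$ is acyclic,
hence contractible. Since $K$ is $R$-free, a contraction of $\ol K$ lifts
to an $R$-linear map $h:K\ra K$. The null-homotopic morphism
$d_K\circ h+h\circ d_K$ is the identity modulo the nilpotent ideal $\m$.
Thus it is invertible, and $K$ is contractible.
\end{proof}

\subsection{The product formula}\label{Product}

\begin{proposition}
Let $U$ and $V$ be deformations of types $\alpha$ and $\beta$, where
$\alpha$ is elementary. Then $U\lten V$ is a deformation of type
$\alpha+\beta+\beta\bullet\alpha$.
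\end{proposition}

\begin{proof}
Let $u$ and $v_0$ be frames of $U$ and $V$ of these types. The cochain
$v=\iota v_0\in C^0(P_R\ten_{A_R}V)$ satisfies $dv=v\beta$ because
$d\iota=0$. Put
\[
w=u\,(v+v\bullet\alpha)\in C^0(U\lten V).
\]
We have $\alpha=f\eta$ with $\eta^2=0$, so that each term which contains
$\alpha$ twice vanishes. By the Leibniz rule and lemma~\ref{Gerst}, we
obtain
\begin{align*}
dw&=u\alpha v+u\bigl(v\beta+(v\beta)\bullet\alpha+v\alpha-\alpha v\bigr)\\
&=uv\,(\alpha+\beta+\beta\bullet\alpha)+u(v\bullet\alpha)\beta\\
&=w\,(\alpha+\beta+\beta\bullet\alpha).
\end{align*}
The module $U\lten V$ is $R$-free since its underlying graded module is
$U\ten_R(R\ten T)\ten_RV$. The reduction of $w$ is the composition
\[
P\xrightarrow{\ \iota\iota\iota\ }P\ten_AP\ten_AP
\xrightarrow{\ \ol u\ten\id\ten\ol v_0\ }\ol U\ten_AP\ten_A\ol V .
\]
The second map is a quasi-isomorphism by \ref{Bar}. So is the first,
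because its composition with the quasi-isomorphism $\pi\ten\pi\ten\pi$ is
$\pi$.
\end{proof}

Since $(g\eta)\bullet(f\eta)=0$ when $\eta^2=0$, the proposition and
lemma~\ref{Frames} yield the

\begin{corollary}
If $f\eta$ and $g\eta$ are elementary, then
$\cl{f\eta}\cl{g\eta}=\cl{(f+g)\eta}$. The class $\cl0$ is the unit. Hence
$\cl{f\eta}$ belongs to $\dpic_A(R)$, and its inverse is $\cl{-f\eta}$.
\end{corollary}

\subsection{First order deformations}\label{FirstOrder}
Let $\eta\in\m$ be homogeneous and non zero with $\m\eta=0$. If $U$ is
$R$-free, multiplication by $\eta$ is a bijection from $\ol U$ to
$\eta U$. So $c\mapsto c\eta$ is a bijection from $C(\ol U)$ to
$C(\eta U)$ which commutes with $d$.

\begin{lemma}
\begin{itemize}
\item[a)] Let $U$ be a deformation over $k[\eps]$ and $u\in C^0(U)$ a
cochain whose reduction is a quasi-isomorphism. Then $du=c\eps$ for a
cocycle $c\in C(\ol U)$. If $f\in C(A)$ is a cocycle such that $\ol uf$ is
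cohomologous to $c$, then $U$ is of type $f\eps$.
\item[b)] For $\eta$ as above, if $f\eta$ is elementary and $\cl{f\eta}$
is the unit, then $f$ is a coboundary.
\end{itemize}
\end{lemma}

\begin{proof}
a) The cocycle $du$ reduces to zero, so it lies in $C(\eps U)$. If
$c=\ol uf+dh$, then $u'=u-h\eps$ has the same reduction as $u$ and
satisfies $du'=(\ol uf)\eps=u'(f\eps)$.

b) A relative quasi-isomorphism $U\ra U'$ between arbitrary dg
$R\ten A^e$-modules restricts to a homotopy equivalence of complexes
$\eta U\ra\eta U'$. Therefore, the injectivity of the map
\[
H^*C(\eta U)\ra H^*C(U)
\]
only depends on the isomorphism class of $U$ in $\cd_R(R\ten A^e)$. The
map is injective for $U=A_R$, since $\eta A_R$ is a direct summand of the
dg $A^e$-module $A_R$. By the hypothesis, it is then injective for
$U=P_{f\eta}$. Let $u$ be a frame of $U$ of type $f\eta$. The cocycle
$(\ol uf)\eta=du$ is a coboundary in $C(U)$, hence in $C(\eta U)$. So
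$\ol uf$ is a coboundary, and so is $f$ by (\ref{Free}).
\end{proof}

\subsection{End of the proof}\label{End}
For a cocycle $f\in C^{i+1}(A)$, we define
\[
\theta_A(f)=\cl{f\eps}\in\liedpic^i_A .
\]
By the construction of $P_\alpha$, we have $\theta_A(f)(\eta)=\cl{f\eta}$.

\smallskip\noindent\emph{Bijectivity.}
If we apply part a) of lemma~\ref{FirstOrder} to a frame of $P_{f\eps}$,
we see that $P_{f\eps}$ is of type $f'\eps$ for each $f'$ cohomologous to
$f$. So by lemma~\ref{Frames}, $\theta_A$ is defined on $HH^{i+1}(A,A)$.
Let $U$ be any deformation over $k[\eps]$. Choose a quasi-isomorphism
$P\ra\ol U$ and lift the corresponding linear map $T\ra\ol U$ to a cochain
$u\in C^0(U)$. By (\ref{Free}), there is a cocycle $f$ as in part a), and
then the class of $U$ is $\theta_A(f)$. Thus $\theta_A$ is surjective. It
is additive by corollary~\ref{Product}, which also shows that all elements
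of $\liedpic^i_A$ are invertible. It commutes with scalars because
$\theta_A(f)(\lambda\eps)=\cl{\lambda f\eps}$, and it is injective by part
b).

\smallskip\noindent\emph{The bracket.}
Let $f\in C^{i+1}(A)$ and $g\in C^{j+1}(A)$ be cocycles. Take
$R=k[\eps_1]\ten k[\eps_2]$, $\alpha=f\eps_1$ and $\beta=g\eps_2$. We apply
proposition~\ref{Product} three times, discarding the terms which contain
$\eps_1$ twice or $\eps_2$ twice:
\begin{align*}
P_{-\alpha}\lten P_{-\beta}
&\quad\mbox{is of type}\quad -\alpha-\beta+\beta\bullet\alpha,\\
P_\beta\lten P_{-\alpha}\lten P_{-\beta}
&\quad\mbox{is of type}\quad
-\alpha+\beta\bullet\alpha-\alpha\bullet\beta,\\
P_\alpha\lten P_\beta\lten P_{-\alpha}\lten P_{-\beta}
&\quad\mbox{is of type}\quad \beta\bullet\alpha-\alpha\bullet\beta .
\end{align*}
By (\ref{Signs}), the last type equals
\[
(-1)^{ij}(g\bullet f)\,\eps_2\eps_1-(-1)^{ij}(f\bullet g)\,\eps_1\eps_2
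=-[f,g]\,\eps_2\eps_1 ,
\]
which is elementary. So lemma~\ref{Frames} gives
\[
\cl\alpha\cl\beta\cl\alpha^{-1}\cl\beta^{-1}
=\theta_A(-[f,g])(\eps_2\eps_1).
\]
Moreover, the group homomorphism $z\mapsto z(\eps_2\eps_1)$ is injective
on $\liedpic^{i+j}_A$, by part b) of lemma~\ref{FirstOrder} for
$\eta=\eps_2\eps_1$. Hence equation (\ref{Bracket}) has exactly one
solution, and
\[
[\theta_A(f),\theta_A(g)]=\theta_A(-[f,g]).
\]
Thus $\liedpic^*_A$ is a graded Lie superalgebra and $\theta_A$ is an
isomorphism from $HH^{*+1}(A,A)^{op}$ onto it.

\smallskip\noindent\emph{Functoriality.}
Let $F$, $q$, $f$ and $g$ be as in \ref{Inv}. The deformation
$U=F(P_{f\eps})$ of $B$ is $k[\eps]\ten FP$ with the differential
$d_{FP}+F(\widetilde f)\circ\eps$. View $q:Q\ra FP$ as a cochain $u$ with
values in $U$. Its reduction is the quasi-isomorphism $q$, and
\[
du=(F(\widetilde f)\circ q)\,\eps .
\]
By the definition of $g$, the cocycle $F(\widetilde f)\circ q$ is
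cohomologous to $qg$. So $U$ is of type $g\eps$ by part a) of
lemma~\ref{FirstOrder}, and lemma~\ref{Frames} shows that
$F(\theta_A(f))=\theta_B(g)$. Finally, $F$ induces an isomorphism of
group-valued functors, so that it preserves the bracket defined by
(\ref{Bracket}). Therefore $\varphi_X=\theta_B^{-1}\circ F\circ\theta_A$
preserves the Gerstenhaber bracket. \qed

\begin{thebibliography}{99}

\bibitem{Gerstenhaber}
M.~Gerstenhaber, \emph{The cohomology structure of an associative ring},
Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem{Keller94}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{27} (1994), 63--102.

\bibitem{Keller98}
B.~Keller, \emph{Invariance and localization for cyclic homology of DG
algebras}, J. Pure Appl. Algebra \textbf{123} (1998), 223--273.

\bibitem{Keller04}
B.~Keller, \emph{Hochschild cohomology and derived Picard groups}, J. Pure
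Appl. Algebra \textbf{190} (2004), 177--196. Section numbers refer to
arXiv:math/0310221.

\bibitem{Keller03}
B.~Keller, \emph{Derived invariance of higher structures on the Hochschild
complex}, preprint, 2003, available at its author's web page.

\bibitem{Lefevre}
K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, Th\`ese de
doctorat, Universit\'e Paris~7, 2003.

\bibitem{Opper}
S.~Opper, \emph{Integration of Hochschild cohomology, derived Picard groups
and uniqueness of lifts}, arXiv:2405.14448.

\bibitem{Rickard}
J.~Rickard, \emph{Derived equivalences as derived functors}, J. London
Math. Soc. (2) \textbf{43} (1991), 37--48.

\bibitem{RouquierZimmermann}
R.~Rouquier and A.~Zimmermann, \emph{Picard groups for derived module
categories}, Proc. London Math. Soc. (3) \textbf{87} (2003), 197--225.

\bibitem{Stasheff}
J.~Stasheff, \emph{The intrinsic bracket on the deformation complex of an
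associative algebra}, J. Pure Appl. Algebra \textbf{89} (1993), 231--235.

\bibitem{Volkov}
Y.~Volkov, \emph{Gerstenhaber bracket on the Hochschild cohomology via an
arbitrary resolution}, arXiv:1610.05741.

\bibitem{Wang}
Z.~Wang, \emph{Invariance of the Gerstenhaber algebra structure on
Tate--Hochschild cohomology}, J. Inst. Math. Jussieu \textbf{20} (2021),
893--928.

\bibitem{Yekutieli}
A.~Yekutieli, \emph{Dualizing complexes, Morita equivalence and the derived
Picard group of a ring}, J. London Math. Soc. (2) \textbf{60} (1999),
723--746.

\end{thebibliography}

\end{document}
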